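\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\mw}{\mathcal{W}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Direct images of general bundles]{Direct images of general bundles under covers with arbitrary monodromy}
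\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:Y\to X$ be a degree $r$ cover of a curve of genus $g\ge 1$, with ramification divisor $R$. Suppose $f$ has no intermediate cover. We show that the direct image of a general vector bundle on $Y$ is a general bundle on $X$ once $\deg R\ge (2g+1)r(r-1)$; a dimension count requires $\deg R\ge (2g-2)r(r-1)$. We prove Beauville's conjecture on the stability of this direct image once $\deg R\ge 5r(r-1)$, in every rank and degree. The cover is not assumed to be general or simply branched, and both theorems have versions for arbitrary monodromy. As a consequence, for given $r$ and $g$, the conjecture reduces to covers of explicitly bounded genus.
\end{abstract}
\maketitle

\section{Introduction}

A classical way to construct vector bundles on a curve is to push forward line bundles from a cover. Beauville, Narasimhan and Ramanan \cite{BNR}, building on Hitchin's spectral curves \cite{Hit}, showed that a general bundle of rank $r$ arises in this way from a suitably chosen cover of degree $r$. Much less is known when the cover is prescribed.

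Let $f:Y\to X$ be a finite morphism of degree $r\ge 2$ between smooth connected complex projective curves. Let $g\ge 1$ be the genus of $X$, and $R=R_{Y/X}$ the ramification divisor. Beauville \cite{Bea} conjectured that if $V$ is a general vector bundle on $Y$, of any rank and degree, then $f_*V$ is semistable, and is stable if $g\ge 2$. He proved this when $f$ is \'etale, and for line bundles with $|\chi(V)|\le g+g^2/r$. Coskun, Larson and Vogt \cite{CLV} proved it when $f$ is general in any component of a Hurwitz space of covers of $X$.

In this work we treat individual covers, under a numerical condition which depends only on the monodromy of $f$. We bound the slopes of all subbundles of $f_*V$, and we determine, up to a small window, when $f_*V$ is itself a general bundle. We do not prove the conjecture in full: covers with little ramification are not reached by our stability theorem.

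\subsection{Remarks on the method}
The conormal space to the locus of direct images consists of the Higgs fields on $f_*V$ whose diagonal blocks vanish. A destabilizing subbundle produces many such fields, and our aim is to show that there are none.

At a general member of a family of bundles, every section survives every first order deformation in the family. This is the principle behind the generic vanishing theorems of Green and Lazarsfeld \cite{GL}. We apply it to deformations of $V$ concentrated in one fiber of $f$. As for Baker--Akhiezer functions \cite{Kri}, each deformation raises the order of a pole by one and acts linearly on the leading coefficient. Three such steps isolate any single block of a matrix, however large $r$ is, and Riemann--Roch then gives a slope inequality. Arbitrary monodromy is handled by an intersection computation on $Y\times Y$.

\subsection{An invariant of the cover}
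The fiber product $\Sigma=Y\times_XY$ is a reduced divisor on the surface $Y\times Y$, and the diagonal $\Delta$ is one of its irreducible components. If $Z$ is a union of components of $\Sigma$, let $Z^c$ be the union of the remaining components, and let $\deg Z$ be the degree of $Z\to X$. Call $Z$ \emph{off-diagonal} if it is nonempty and does not contain $\Delta$.

\begin{definition}
Set
$$\delta(f)=\min_{Z\text{ off-diagonal}}\ \frac{Z\cdot Z^c}{\deg Z}.$$
\end{definition}

An \emph{intermediate cover} is a factorization $Y\to Y'\to X$ of $f$ through a smooth curve. We say that $f$ is \emph{primitive} if the only ones are $Y'=X$ and $Y'=Y$. Covers of prime degree are primitive, for example.

\begin{proposition}\label{deltabound}
\begin{enumerate}
\item There is an intermediate cover $Y'\to X$ of degree $r'\ge 2$ such that
$$\delta(f)\ge \frac{\deg R_{Y'/X}}{r'(r-1)}.$$
\item If $f$ is primitive, then $\delta(f)=\dfrac{\deg R}{r(r-1)}$.
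\end{enumerate}
\end{proposition}

This is proved in Section \ref{intersections}.

\subsection{Stability}
Fix $m\ge 1$ and $d\in\Z$. The stack $\Bun_{m,d}(Y)$ of bundles of rank $m$ and degree $d$ is smooth and irreducible, and ``general'' refers to a nonempty open substack. We write $\mu=\deg/\rk$.

\begin{theorem}\label{stab}
Let $\ell$ be an integer with $0\le \ell\le g-1$, and suppose that $\delta(f)\ge 2\ell+3$. Let $V\in \Bun_{m,d}(Y)$ be general and let $E=f_*V$. Then every subbundle $0\ne F\subsetneq E$ satisfies
$$\mu(E/F)-\mu(F)\ge \ell.$$
In particular $E$ is semistable if $\delta(f)\ge 3$, and stable if $g\ge 2$ and $\delta(f)\ge 5$.
\end{theorem}

With Proposition \ref{deltabound}(2) this gives a bound independent of $g$, $m$ and $d$.

\begin{corollary}
Beauville's conjecture holds for every primitive cover with $\deg R\ge 5r(r-1)$.
\end{corollary}

\subsection{The rank of the direct image map}
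The differential of $V\mapsto E=f_*V$ is the natural map
\begin{equation}\label{diff}
H^1(Y,\sEnd\, V)\longrightarrow H^1(X,\sEnd\, E).
\end{equation}
The source and target stacks have dimensions $m^2(g_Y-1)$ and $m^2r^2(g-1)$. By the Hurwitz formula, the map can be dominant only if $\deg R\ge(2g-2)r(r-1)$.

\begin{theorem}\label{rank}
Let $V\in\Bun_{m,d}(Y)$ be general.
\begin{enumerate}
\item If $\delta(f)\ge 2g+1$, then \eqref{diff} is surjective. Hence a general bundle on $X$ with the rank and degree of $f_*V$ is a direct image from $Y$.
\item If $f$ is primitive and $\delta(f)\le 2g-5$, then \eqref{diff} is injective.
\end{enumerate}
\end{theorem}

Thus for every primitive cover the direct image map has maximal rank, except possibly when $\deg R/(r(r-1))$ is at distance less than $3$ from the critical value $2g-2$.

The next statement has no hypothesis on the cover.

\begin{theorem}\label{factor}
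Every $f$ has a factorization $Y\xrightarrow{h}Y'\to X$ with the following properties.
\begin{enumerate}
\item The genus $g'$ of $Y'$ satisfies $2g'+1\le r^{1+\log_2 r}(2g+1)$.
\item For all $m$ and $d$, the map $h_*$ from $\Bun_{m,d}(Y)$ to the corresponding stack of bundles on $Y'$ is dominant.
\end{enumerate}
Consequently Beauville's conjecture for $Y'\to X$ implies the conjecture for $f$.
\end{theorem}

So, for covers of bounded degree of curves of genus $g$, only finitely many Hurwitz spaces need to be considered. Theorems \ref{stab}, \ref{rank} and \ref{factor} are proved in Section \ref{proofs}, using the slope inequality of Section \ref{basic}. Some examples follow in Section \ref{examples}.

\section{Preliminaries}

\subsection{A parameter space}
Choose a smooth irreducible variety $T$ with a smooth morphism to $\Bun_{m,d}(Y)$, and let $(V_t)_{t\in T}$ be the corresponding family. The image of $T$ is open and dense, and the Kodaira--Spencer map to $H^1(Y,\sEnd\, V_t)$ is surjective at each $t$. We say that $V=V_t$ is \emph{very general} if $t$ avoids a countable union of proper closed subsets.

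The conclusions of Theorems \ref{stab} and \ref{rank} are open conditions on $V$. For the first this follows from the properness of Quot schemes. For the second we will establish the vanishing of a space of sections, and semicontinuity applies. It therefore suffices to treat very general $V$.

\subsection{Blocks of endomorphisms}\label{blocks}
Let $\pi:\Sigma\to X$ be the projection, and put $E=f_*V$. Duality for the finite map $f$ gives $E^*=f_*(V^*\otimes\omega_{Y/X})$. Hence
\begin{equation}\label{endo}
\sEnd\, E=\pi_*\mathcal H,\qquad \mathcal H=\bigl(V\boxtimes (V^*\otimes\omega_{Y/X})\bigr)\big|_\Sigma ,
\end{equation}
where $\mathcal H$ is locally free of rank $m^2$ on $\Sigma$.

For a union $Z$ of components of $\Sigma$, let $\me_Z=\me_Z(V)\subseteq\sEnd\, E$ be the subsheaf of sections of $\mathcal H$ supported on $Z$. It is saturated, so it is a subbundle, of rank $m^2\deg Z$. If $x\in X$ is not a branch point, then
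\begin{equation}\label{fiber}
(\me_Z)_x=\bigoplus_{(y,y')\in Z_x}\Hom(V_{y'},V_y).
\end{equation}
We set
$$\mc=\me_\Delta=f_*\sEnd\, V,\qquad \mn=\me_{\Delta^c}.$$
Thus $\mn$ is the annihilator of $\mc$ under the trace form. Each $\me_Z$ is stable under the adjoint action of $\mc$.

A vector bundle on a semilocal scheme is trivial. So $X$ is covered by open sets $U$ with $V$ trivial on $f^{-1}(U)$, and $V$ is given by transition functions in $GL_m(f_*\mo_Y)$. The bundle $\me_Z(V)$ is obtained by regluing the fixed bundle $\me_Z(\mo_Y^m)$, using conjugation by these functions. The same description holds in families, and it gives the following.

\begin{lemma}\label{family}
\begin{enumerate}
\item The $\me_Z(V_t)$ form a vector bundle on $X\times T$. A first order deformation of $V$ with class $\alpha\in H^1(Y,\sEnd\, V)=H^1(X,\mc)$ induces the deformation of $\me_Z$ with class $\ad\alpha\in H^1(X,\sEnd\,\me_Z)$.
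\item The degree of $\me_Z(V)$ is the same for all bundles $V$ of rank $m$, of any degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the gluing description. For (2), conjugation by $(a_y)\in\prod_y GL_m$ acts on \eqref{fiber} with determinant
$$\prod_{(y,y')\in Z_x}\det(a_y)^m\det(a_{y'})^{-m}.$$
Both projections $Z\to Y$ have degree $(\deg Z)/r$, so this product is $1$. Hence regluing does not change the determinant line bundle.
\end{proof}

\begin{lemma}\label{degree}
We have $\deg\me_Z=-\tfrac12 m^2\,(Z\cdot Z^c)$. In particular $\mu(\me_Z)\le-\delta(f)/2$ if $Z$ is off-diagonal.
\end{lemma}

\begin{proof}
Let $Z^t$ be the image of $Z$ under the exchange of factors. Transposition identifies $\me_Z(V)$ with $\me_{Z^t}(V^*\otimes\omega_{Y/X})$. So $\deg\me_Z=\deg\me_{Z^t}$ by Lemma \ref{family}(2). The annihilator of $\me_{Z^t}$ under the trace form is $\me_{Z^c}$, and $\sEnd\, E$ has degree zero. Therefore $\deg\me_{Z^c}=\deg\me_{Z^t}=\deg\me_Z$.

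If $u$ and $v$ are local equations of $Z$ and $Z^c$ on $Y\times Y$, then the sections of $\mo_\Sigma=\mo/(uv)$ supported on $Z$ are the multiples of $v$. Hence, by \eqref{endo}, the injection $\me_Z\oplus\me_{Z^c}\to\sEnd\, E$ has cokernel $\pi_*(\mathcal H|_{Z\cap Z^c})$. This has length $m^2(Z\cdot Z^c)$, and the formula follows on taking degrees.
\end{proof}

\subsection{Subbundles and conormal vectors}
Write $K$ for the canonical bundle of $X$. The Serre dual of \eqref{diff} is the map $H^0(\sEnd\, E\otimes K)\to H^0(\mc^*\otimes K)$. Consequently
\begin{equation}\label{conormal}
\text{the annihilator of the image of \eqref{diff} is } H^0(X,\mn\otimes K).
\end{equation}

\begin{lemma}\label{persist}
Let $V$ be very general, and let $F\subset E$ be any subbundle, with quotient $Q$. Then, inside $H^0(X,\sEnd\, E\otimes K)$,
$$H^0(X,\sHom(Q,F)\otimes K)\subseteq H^0(X,\mn\otimes K).$$
\end{lemma}

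\begin{proof}
Partition the relative Quot scheme of the family $(f_*V_t)$ into countably many smooth irreducible locally closed subvarieties. Remove from $T$ the closures of the images of the pieces which do not dominate $T$. By generic smoothness \cite[III.10.7]{Har}, each remaining piece is smooth over the complement of a proper closed subset of $T$. Remove these subsets also.

At any $t$ that remains, every tangent vector to $T$ lifts to the Quot scheme at every point of the fiber. So $F$ extends to the first order deformation of $E$ defined by any $\alpha\in H^1(X,\mc)$. This means that the image of $\alpha$ in $H^1(\sHom(F,Q))$ is zero. The Serre pairing of $\alpha$ with a section of $\sHom(Q,F)\otimes K$ factors through this image. Now use \eqref{conormal}.
\end{proof}

\section{Proof of Proposition \ref{deltabound}}\label{intersections}

We prove a more precise statement, which is needed again for Theorem \ref{rank}(2).

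\begin{lemma}\label{twins}
We have $\Delta\cdot\Delta^c=\deg R$. For each off-diagonal $Z$ there is an intermediate cover $Y'\to X$, of degree $r'\ge2$, such that
$$Z\cdot Z^c\ \ge\ \frac{r}{r'}\deg R_{Y'/X}.$$
In particular $Z\cdot Z^c\ge\deg R$ if $f$ is primitive.
\end{lemma}

\begin{proof}
Let $\Omega$ be an unramified fiber of $f$. We regard $Z$ as a monodromy invariant subset of $\Omega\times\Omega$. For $i\in\Omega$ put $N(i)=\{j:(i,j)\in Z\}$. The equivalence relation $N(i)=N(i')$ on $\Omega$ is monodromy invariant, so its classes form the fiber of an intermediate cover $Y'\to X$. If $(i,j)\in Z$, then $j\in N(i)$ while $j\notin N(j)$. Thus $r'\ge2$.

Let $(y,y')\in\Sigma$ lie over $x$. Let $e,e'$ be the ramification indices at $y,y'$, and put $n=\gcd(e,e')$. In suitable analytic coordinates $\Sigma$ is given by $u^e=v^{e'}$. It has the $n$ branches
$$u^{e/n}=\zeta\, v^{e'/n},\qquad \zeta^n=1,$$
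any two of which meet with multiplicity $ee'/n^2$. For $y=y'$ this shows that $\Delta$ meets $\Delta^c$ with multiplicity $e-1$, which is the first assertion.

Take $\Omega$ to be a fiber close to $x$. Label the sheets through $y$ by $\Z/e$ and those through $y'$ by $\Z/e'$, so that the local monodromy adds $1$. The branch containing a pair $(i,j)$ is determined by $i-j\in\Z/n$. The branches lying in $Z$ therefore form a subset $A\subseteq\Z/n$.

Let $p=p(y,y')$ be the least positive integer with $A+p=A$. Then $p$ divides $n$, and $|A|=an/p$ for an integer $a$, where $1\le a\le p-1$ if $p>1$. Since $p\le e'$, we obtain
\begin{equation}\label{local}
(Z\cdot Z^c)_{(y,y')}=|A|\,(n-|A|)\frac{ee'}{n^2}=a(p-a)\frac{ee'}{p^2}\ \ge\ e\Bigl(1-\frac1p\Bigr).
\end{equation}

For a sheet $i$ through $y$, we have $N(i+k)=N(i)$ exactly when $k$ is divisible by $p(y,y')$ for all $y'\in f^{-1}(x)$. So the ramification index of $Y'\to X$ at the image of $y$ is $q_y=\operatorname{lcm}_{y'}p(y,y')$. Moreover
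$$1-\frac1{q_y}\ \le\ 1-\prod_{y'}\frac1{p(y,y')}\ \le\ \sum_{y'}\Bigl(1-\frac1{p(y,y')}\Bigr).$$
Summing \eqref{local} over $\Sigma$, and writing $e_y$ for the ramification index of $f$ at $y$, we find
$$Z\cdot Z^c\ \ge\ \sum_{y\in Y}\frac{e_y}{q_y}\,(q_y-1).$$
The right side is the degree of the pullback of $R_{Y'/X}$ to $Y$, which is $(r/r')\deg R_{Y'/X}$.
\end{proof}

Proposition \ref{deltabound}(1) follows by applying the lemma to a $Z$ which computes $\delta(f)$, since $\deg Z\le r(r-1)$. If $f$ is primitive then $Y'=Y$, and the resulting lower bound is attained by $Z=\Delta^c$. This proves (2).

\section{The filtration by order of pole}\label{basic}

Let $Z$ be off-diagonal, and let $\mw$ be one of the two bundles
$$\me_Z,\qquad \me_{Z\cup\Delta}/\me_\Delta .$$
In either case $\mc$ acts on $\mw$ by $\ad$, and Lemma \ref{family}(1) holds for $\mw$. Away from the branch points, the fiber $\mw_x$ is \eqref{fiber}, as a module for $\mc_x=\bigoplus_{y}\End(V_y)$.

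Let $M$ be a line bundle on $X$. A section of $\mw\otimes M$ has \emph{full support} if it does not vanish identically on any component of $Z$.

\begin{proposition}\label{key}
Fix $M$, and let $V$ be very general. If $\mw\otimes M$ has a section with full support, then
$$\mu(\mw)+\deg M>g-\tfrac52 .$$
\end{proposition}

The proof occupies the rest of this section. Let $\varphi$ be a section with full support.

\subsection{Choice of a point}
For each $k\ge0$, the function
$$(t,x)\longmapsto h^0\bigl(\mw(V_t)\otimes M(kx)\bigr)$$
is constant on a dense open subset $U_k\subseteq T\times X$. Since $V=V_t$ is very general, $\{t\}\times X$ meets every $U_k$. Hence $(t,x)\in\bigcap_kU_k$ for all but countably many $x$. Fix such an $x$, not a branch point, at which all the blocks
$$\varphi_{yy'}\in\Hom(V_{y'},V_y),\qquad (y,y')\in Z_x,$$
of $\varphi(x)$ are nonzero. Here we have trivialized $M$ near $x$.

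Choose a local coordinate $z$ at $x$, and define
$$S_k=\bigl\{(z^ks)(x)\ :\ s\in H^0(X,\mw\otimes M(kx))\bigr\}\subseteq\mw_x .$$
This is the space of leading coefficients of sections with a pole of order at most $k$. Note that $\varphi(x)\in S_0$.

\subsection{Raising the order of the pole}

\begin{lemma}\label{raise}
For $k\ge0$ and $a\in\mc_x$ we have $(\ad a)S_k\subseteq S_{k+1}$. For $k\ge1$ we also have $S_k\subseteq S_{k+1}$.
\end{lemma}

\begin{proof}
Let $s\in H^0(\mw\otimes M(kx))$. Since $h^0$ is constant on the reduced variety $U_k$, Grauert's theorem \cite[III.12.9]{Har} shows that $s$ extends to the family over a neighborhood of $(t,x)$. So the cup product of $s$ with the Kodaira--Spencer class of any tangent vector to $T\times X$ is zero in $H^1(\mw\otimes M(kx))$.

The principal part $a/z$ at $x$ defines a class in $H^1(X,\mc)$, and this class comes from a tangent vector to $T$. By Lemma \ref{family}(1), the induced class in $H^1(\sEnd\,\mw)$ is that of $(\ad a)/z$. Moving the point $x$ deforms $\mo(kx)$ by the class of $\pm k/z$ in $H^1(X,\mo_X)$. Therefore the class of $(\ad a+c)/z$ is a Kodaira--Spencer class for every $c\in\C$ if $k\ge1$, and for $c=0$ if $k=0$.

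The cup product of this class with $s$ is the image of $(\ad a+c)\bigl((z^ks)(x)\bigr)$ under the connecting map of
\begin{equation}\label{ses}
0\to\mw\otimes M(kx)\to\mw\otimes M((k+1)x)\to\mw_x\to0 .
\end{equation}
The kernel of the connecting map is $S_{k+1}$, which proves the lemma.
\end{proof}

\subsection{Isolating the blocks}

\begin{lemma}\label{isolate}
We have $\dim S_2\ge\frac12\rk\mw$, and $S_k=\mw_x$ for all $k\ge3$.
\end{lemma}

\begin{proof}
Let $(y,y')\in Z_x$, so that $y\ne y'$. Take $a\in\End(V_y)$ and $b\in\End(V_{y'})$, regarded as elements of $\mc_x$. Then $ab=ba=0$. By Lemma \ref{raise}, $S_2$ contains
$$w(a,b)=-[a,[b,\varphi(x)]]=a\,\varphi_{yy'}\,b+b\,\varphi_{y'y}\,a ,$$
where $\varphi_{y'y}=0$ if $(y',y)\notin Z_x$.

Since $\varphi_{yy'}\ne0$, the products $a\varphi_{yy'}b$ span $\Hom(V_{y'},V_y)$. So the $w(a,b)$ span a subspace of dimension at least $m^2$ in
$$\Hom(V_{y'},V_y)\oplus\Hom(V_y,V_{y'}).$$
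Distinct unordered pairs $\{y,y'\}$ give independent subspaces, and at least $\frac12\deg Z$ unordered pairs occur. This is the first assertion.

Let $e_y\in\mc_x$ be the identity of $V_y$. Then $\ad e_y$ acts by $+1$ on $\Hom(V_{y'},V_y)$ and by $-1$ on $\Hom(V_y,V_{y'})$. Using both parts of Lemma \ref{raise} with $k=2$, we get
$$(1+\ad e_y)\,w(a,b)=2a\,\varphi_{yy'}\,b\in S_3 .$$
Thus $S_3$ contains every block of $\mw_x$. Finally, $S_3\subseteq S_k$ for $k\ge3$, by Lemma \ref{raise}.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{key}}
By \eqref{ses} and Lemma \ref{isolate}, the map
$$H^1(\mw\otimes M(kx))\to H^1(\mw\otimes M((k+1)x))$$
is an isomorphism for all $k\ge2$. These groups vanish for large $k$, so $H^1(\mw\otimes M(2x))=0$. Since $S_0\neq0$, Riemann--Roch gives
\begin{align*}
\rk\mw\cdot\bigl(\mu(\mw)+\deg M+3-g\bigr)&=h^0(\mw\otimes M(2x))\\
&\ge\dim S_0+\dim S_1+\dim S_2\ >\ \tfrac12\rk\mw .
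\end{align*}
Dividing by $\rk\mw$ gives the required inequality. \qed

\subsection{A vanishing statement}

\begin{corollary}\label{vanish}
Let $M$ be a line bundle on $X$ of degree $g-1+\ell$, and suppose $\delta(f)\ge2\ell+3$. Then $H^0(X,\mn\otimes M)=0$ for general $V$.
\end{corollary}

\begin{proof}
Take $V$ very general, so that Proposition \ref{key} applies to each of the finitely many off-diagonal $Z$. Suppose $\varphi$ is a nonzero section, and let $Z$ be the union of the components on which it does not vanish identically. Then $\varphi$ is a section of $\me_Z\otimes M$ with full support. By Proposition \ref{key} and Lemma \ref{degree},
$$g-\tfrac52<\mu(\me_Z)+g-1+\ell\le g-1+\ell-\tfrac12\delta(f).$$
Hence $\delta(f)<2\ell+3$, a contradiction. The statement for general $V$ follows by semicontinuity.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Proof of Theorem \ref{stab}}
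Fix an effective divisor $D$ on $X$ of degree $g-1-\ell\ge0$. The line bundle $M=K(-D)$ has degree $g-1+\ell$. Let $V$ be very general, and let $0\ne F\subsetneq E$ be a subbundle with quotient $Q$.

By Lemma \ref{persist}, a section of $\sHom(Q,F)\otimes K(-D)$ takes its values in $\mn$. As $\mn$ is a subbundle of $\sEnd\, E$, it is then a section of $\mn\otimes K(-D)$, and it vanishes by Corollary \ref{vanish}. Thus $\sHom(Q,F)\otimes M$ has no sections, and so its slope is at most $g-1$. This says that
$$\mu(F)-\mu(Q)+g-1+\ell\le g-1,$$
as required. The last sentence of the theorem consists of the cases $\ell=0$ and $\ell=1$. \qed

\subsection{Proof of Theorem \ref{rank}}
For (1), apply Corollary \ref{vanish} with $M=K$ and $\ell=g-1$. By \eqref{conormal}, the map \eqref{diff} is surjective. The direct image morphism between the two smooth stacks is therefore smooth at $V$. Its image contains a nonempty open substack of the irreducible target.

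For (2), it suffices to show that $H^0(X,\sEnd\, E/\mc)=0$ for very general $V$. A nonzero section would be a section with full support of $\mw=\me_{Z\cup\Delta}/\me_\Delta$, for some off-diagonal $Z$. Proposition \ref{key} with $M=\mo_X$ would then give $\mu(\mw)>g-\frac52$.

Put $Z_1=(Z\cup\Delta)^c$. By Lemmas \ref{degree} and \ref{twins},
$$\deg\mw=\tfrac12m^2\bigl(\deg R-Z_1\cdot Z_1^c\bigr).$$
If $Z_1$ is nonempty, this is at most $0$, by Lemma \ref{twins} and the primitivity of $f$. If $Z_1$ is empty, then $\mu(\mw)=\delta(f)/2$ by Proposition \ref{deltabound}(2). In both cases $\mu(\mw)\le\delta(f)/2\le g-\frac52$, a contradiction. \qed

\subsection{Proof of Theorem \ref{factor}}
We construct a tower of intermediate covers $Y_i$, of genus $g_i$, starting with $Y_0=X$. We stop at $Y'=Y_i$ if $Y_i=Y$ or if $\delta(Y\to Y_i)\ge2g_i+1$. Property (2) then holds, trivially in the first case and by Theorem \ref{rank}(1) in the second.

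Otherwise, Proposition \ref{deltabound}(1) provides $Y\to Y_{i+1}\to Y_i$, where $Y_{i+1}\to Y_i$ has degree $r_i\ge2$ and
$$\deg R_{Y_{i+1}/Y_i}<(2g_i+1)\,r_i\,(r-1).$$
By the Hurwitz formula,
$$2g_{i+1}+1<3+r_i(2g_i-2)+(2g_i+1)\,r_i\,(r-1)<r\,r_i\,(2g_i+1).$$
The product of the $r_i$ is at most $r$, so the process stops after at most $\log_2r$ steps. Multiplying the inequalities gives (1).

For the last assertion, the preimage under $h_*$ of a nonempty open substack is nonempty and open, by (2). \qed

\section{Examples}\label{examples}

\subsection{Covers of prime degree}
Let $r=p$ be prime. Every such cover is primitive, whatever its monodromy group and ramification type. If $f$ is totally ramified over at least $n$ points, then $\delta(f)\ge n/p$. So Beauville's conjecture holds for $f$ when $n\ge5p$, and a general bundle of rank $p$ on $X$ is the direct image of a line bundle on $Y$ when $n\ge(2g+1)p$.

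\subsection{Spectral curves}
Suppose $f$ factors through a closed embedding of $Y$ in the total space of a line bundle $A$ on $X$. Such a cover need not be primitive. The difference of the two fiber coordinates is a section of $\pi^*A$ on $\Sigma$, with zero scheme $\Delta$. Hence, for off-diagonal $Z$,
$$Z\cdot Z^c\ \ge\ Z\cdot\Delta=\deg Z\cdot\deg A,$$
with equality for $Z=\Delta^c$. Thus $\delta(f)=\deg A$. Beauville's conjecture therefore holds for every smooth connected spectral curve with $\deg A\ge5$, over a base of any positive genus.

\subsection{Covers with an \'etale subcover}
The number $\deg R$ alone cannot replace $\delta(f)$ in Theorem \ref{rank}(1). Suppose $g\ge2$ and $f$ factors through an \'etale cover $Y'\to X$ of degree $r'\ge2$. Then $Y\times_{Y'}Y$ is open and closed in $\Sigma$, so $\delta(f)=0$, however large $\deg R$ may be. The direct image map factors through a stack of bundles on $Y'$ of dimension $m^2r^2(g-1)/r'$. If it were dominant, then a general bundle on $Y'$ would have stable direct image, and we would get a dominant map between moduli spaces of stable bundles whose source has smaller dimension than its target. So it is not dominant.

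\end{document}
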